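# Spatio-temporal canards in neural fields of any dimension, up to the Heaviside limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatio-temporal canard is a solution of a slowly driven field equation that passes through a fold of stationary patterns and then follows unstable patterns for a long time. For neural fields, existence proofs have been local and have required a smooth firing rate of fixed slope. We prove that folded-saddle and folded-node canards exist for the Heaviside firing rate and, uniformly, for all steep sigmoids, on $\mathbb R^n$ and on compact manifolds. The synaptic kernel may have a corner. The canards follow a prescribed finite segment of the singular canard, and at a folded node they can be chosen with a prescribed number of small oscillations. The proof replaces centre-manifold reduction by an a priori estimate and a shooting argument. We verify its hypotheses for bumps on the line and for octahedral patterns on the sphere.

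## I. Introduction

Neural field models [1,2] describe the activity $u$ of a cortical sheet $\Omega$ by

$$\partial_t u(x,t)=-u(x,t)+\int_\Omega W(x,y)\,f\big(u(y,t)-h\big)\,dy, \tag{1}$$

where $W$ is the synaptic kernel, $f$ the firing rate and $h$ the threshold. Stationary patterns lie on branches with folds. If $h$ varies slowly, a solution that reaches a fold usually jumps, but it may instead continue along the unstable part of the branch.

Avitabile, Desroches and Knobloch [3] named such solutions *spatio-temporal canards*. For the Heaviside firing rate on the line they used interface dynamics [4] to classify them as folded-saddle or folded-node canards. On the sphere they found octahedral canards numerically and left the theory open. A difficulty remains even on the line. Their interface equation contains the slope of $u$ at the interface, which depends on the whole past of the solution. It is therefore not an autonomous ordinary differential equation, and the classical persistence theorems [5–7] do not apply as they stand.

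The closest rigorous result is that of Avitabile, Desroches, Veltz and Wechselberger [8]. They construct a centre manifold near the fold and obtain local canards for a smooth sigmoid of fixed slope. Attracting slow manifolds of smooth equations in Banach spaces are treated in [9], and canard explosions in delay equations in [10]. Stationary bumps on the line are known to persist from the Heaviside function to steep sigmoids [11]. None of these results gives canards in the Heaviside limit, where the vector field is no longer smooth.

In this article we prove the following.

(i) The classification of [3] holds in every dimension, for the Heaviside function and all steep sigmoids. No relation between steepness and time scale separation is needed.

(ii) The result is global along the branch. Canards occur on every short path of initial states that crosses the singular canard, and they follow a prescribed finite segment of it.

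(iii) At a folded node there is a canard with $j$ small oscillations whenever $2j+1$ is less than the ratio of the strong to the weak eigenvalue.

(iv) The theorem applies to the kernel simulated on the line in [3], and to an explicit class of kernels on the sphere.

The range of $j$ in (iii) is the one known for smooth ordinary differential equations [5,7]. We show that it survives errors that are only uniformly small, including errors with memory. The tools are Ważewski's principle [12] and zero counting, as used for the Falkner–Skan equation [13]. Topological methods were applied to non-smooth perturbations of finite-dimensional canards in [14], and the folded node was studied alongside the Falkner–Skan equation in [15].

## II. Interface dynamics

Let $\Omega$ be $\mathbb R^n$ or a compact $n$-dimensional submanifold, without boundary, of a Euclidean space. We take

$$W(x,y)=\omega(x,y,|x-y|),$$

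where $\omega$ is smooth on $\Omega\times\Omega\times[0,\infty)$. We assume that $\omega$ and its derivatives decay exponentially in the last argument, uniformly in the other two. This class contains all the kernels in [3].

The firing rate is $f_\sigma(v)=S(v/\sigma)$ for $\sigma>0$, and $f_0=\Theta$ is the Heaviside function. Here $S\in C^3$ is nondecreasing with limits $0$ and $1$, and $v^iS^{(i)}(v)\to0$ as $|v|\to\infty$ for $i=1,2,3$. We fix a compact group $G$, possibly trivial, of Euclidean isometries preserving $\Omega$ and $W$. All functions on $\Omega$ are $G$-invariant.

Put $v=u-h$ and $F_\sigma(v)=\int_\Omega W(\cdot,y)f_\sigma(v(y))\,dy$. In the slow time $\tau=\varepsilon t$, the extended model of [3] is

$$\varepsilon\dot v=F_\sigma(v)-v-h-\varepsilon\dot h,\qquad \dot h=q+\gamma\xi,\qquad \dot q=\alpha+\beta\xi-h, \tag{2}$$

with $\xi=\Xi(v):=\tfrac12\operatorname{vol}\{v>0\}$.

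We write $\|\cdot\|_0$ for the supremum norm, $\|\cdot\|_1$ for the norm of the bounded Lipschitz functions, and $X$ for the bounded Hölder functions of exponent $1/2$. A profile $v\in C^1_b$ is *regular* if $\{v\ge -c\}$ is compact for some $c>0$ and $\nabla v\ne0$ on the interface $\{v=0\}$. For such $v$ define

$$K_\sigma[v]z=\int W(\cdot,y)z(y)\,d\nu_\sigma(y).$$

Here $d\nu_\sigma=f_\sigma'(v)\,dy$ for $\sigma>0$, and $\nu_0$ is surface measure on the interface divided by $|\nabla v|$.

For the exponential kernel on the line, $K_0[v]z$ has corners, so $F_0$ is not differentiable as a map of $C^1_b$ into itself. The following weaker property suffices.

**Lemma 1.** For $v,\hat v$ in a small $C^1_b$ ball about a regular profile, and small $\sigma\ge0$:

(a) $\|K_\sigma[v]z\|_1\le C\|z\|_0$;

(b) $K_\sigma[v]$ is continuous in $(v,\sigma)$ in the operator norm of $X$;

(c) $F_\sigma(v)-F_\sigma(\hat v)=\int_0^1K_\sigma[\hat v+s(v-\hat v)](v-\hat v)\,ds$.

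Likewise, $\Xi$ has derivative $D\Xi(v)z=\frac12\int z\,d\nu_0$, which is continuous in $X^*$.

*Proof.* Away from the interface, $f_\sigma'(v)\to0$ uniformly. Cover the interface by finitely many charts in which $\partial_{y_1}v\ge c>0$, and replace the coordinate $y_1$ by $v$. An integral against $\nu_\sigma$ becomes an average of integrals over level sets, with respect to the probability measure $df_\sigma$. This measure tends to the point mass at zero, and the level sets and their densities depend continuously on $v\in C^1$.

Near the interface, $\nu_\sigma$ therefore has bounded mass and is weakly continuous in $(v,\sigma)$. The mass bound gives (a). Weak convergence is uniform on the bounded equicontinuous family $\{W(x,\cdot)z:\ x\in\Omega,\ \|z\|_X\le1\}$, so $K_\sigma[v]$ is continuous as an operator from $X$ to $C^0$. Now (a) and the inequality $\|z\|_X^2\le C\|z\|_0\|z\|_1$ give (b).

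Statement (c) is the chain rule for $\sigma>0$, and follows for $\sigma=0$ by passing to the limit. For $\Xi$, replace $W$ by a cutoff function. ∎

By (a) and (c), system (2) is locally Lipschitz in $C^1_b\times\mathbb R^2$ on regular profiles. Its solutions are unique and depend continuously on their initial data.

Our hypotheses concern only the stationary Heaviside problem. Let $I$ be a compact interval, and let $\xi\mapsto(V_\xi,\psi(\xi))\in C^1_b\times\mathbb R$ be a continuous branch of regular profiles with

$$V_\xi+\psi(\xi)=F_0(V_\xi),\qquad \Xi(V_\xi)=\xi .$$

Put $L_\xi=K_0[V_\xi]-1$. We call an operator *stable* if its spectrum lies in the open left half-plane.

**(H1)** The operator $B_\xi(z,h)=(L_\xi z-h,\ D\Xi(V_\xi)z)$ is invertible on $X\times\mathbb R$ for each $\xi\in I$.

**(H2)** There is a continuous family $\ell_\xi\in X^*$ with

$$\ell_\xi L_\xi=\lambda(\xi)\ell_\xi,\qquad \ell_\xi(\partial_\xi V_\xi)=1,\qquad \kappa(\xi):=\ell_\xi(1)>0,$$

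and $L_\xi$ is stable on $\ker\ell_\xi$.

Thus the branch is parametrized regularly by the size of the pattern, and only one mode can change stability. The derivative in (H2) exists by the next lemma. Since $L_\xi\partial_\xi V_\xi=\psi'(\xi)$, we have $\lambda=\kappa\psi'$. Patterns are attracting where $\psi'<0$ and repelling where $\psi'>0$.

**Lemma 2.** Under (H1), $\psi$ is smooth. For small $\sigma\ge0$ there is a branch with $V^\sigma_\xi+\psi_\sigma(\xi)=F_\sigma(V^\sigma_\xi)$ and $\Xi(V_\xi^\sigma)=\xi$. As $\sigma\to0$,

$$\psi_\sigma\to\psi\ \text{ in }C^2(I),\qquad V^\sigma\to V\ \text{ in }C^0(I;C^1_b)\cap C^1(I;X),$$

and $\|\partial_\xi V^\sigma_\xi\|_1$ stays bounded.

*Proof.* We freeze the interface by a change of variables of Hanzawa type [16]. Fix $V=V_{\xi_0}$. Its gradient is Lipschitz: for $n\ge2$ the singularity $|x-y|^{-1}$ of $\nabla_x^2W$ is integrable, and for $n=1$ the function $\partial_xW$ has only a bounded jump.

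Choose a smooth compactly supported vector field $Z$ and a smooth function $\chi$ such that $\zeta=\chi+Z\cdot\nabla V>0$. We take $\chi=0$ near the interface and $\chi=1$ outside a compact set, and average both $Z$ and $\chi$ over $G$. For a small Lipschitz function $\phi$, let $\Phi(x)$ be the point reached from $x$ by following $Z$ for time $-\phi(x)$. The map $\Phi$ is bi-Lipschitz; let $J$ be its Jacobian. With $v\circ\Phi=V+\chi\phi$, the stationary equations become

$$V+\chi\phi+h-\int W(\Phi(\cdot),\Phi(y))\,f_\sigma(V+\chi\phi)(y)\,J(y)\,dy=0,\qquad \frac12\int_{V>0}J\,dy=\xi. \tag{3}$$

The jump of $f_0$ now stays on $\{V=0\}$. The quotient $(\Phi(x)-\Phi(y))/|x-y|$ is bounded away from zero and depends smoothly on $\phi$ in the supremum norm. The kernel in (3) and its $x$-gradient are smooth functions of this quotient and of $\Phi(x)$, $\Phi(y)$, $D\Phi(x)$, with exponential decay in $|x-y|$.

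For $\sigma=0$, the left sides of (3) therefore define a smooth map of $\mathrm{Lip}\times\mathbb R$ into itself near $(0,\psi(\xi_0))$. For $\sigma>0$ the map is $C^2$, and it converges with two derivatives as $\sigma\to0$. Indeed, $f_\sigma(V)\to\Theta(V)$ in $L^1$ where $\chi=0$, and $f_\sigma\to\Theta$ in $C^3$ away from zero.

At $\phi=0$ and $\sigma=0$ the derivative is

$$(\phi,h)\mapsto\big(h-L_{\xi_0}(\zeta\phi),\ D\Xi(V)(\zeta\phi)\big).$$

It is invertible on $\mathrm{Lip}\times\mathbb R$ by (H1) and Lemma 1(a). The implicit function theorem gives a local branch and the assertions about $\psi_\sigma$. The profiles converge uniformly, and hence in $C^1_b$ by the stationary equation.

By Lemma 1(c), the difference of two nearby solutions satisfies a linear equation whose operator is close to $B_{\xi_0}$. This gives local uniqueness, so the local branches patch together. Applied to difference quotients in $\xi$, it gives differentiability and convergence in $X$. Finally, $\partial_\xi V^\sigma=K_\sigma\partial_\xi V^\sigma-\psi_\sigma'$ is bounded in $\|\cdot\|_1$. ∎

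From now on, $o(1)$ denotes a quantity that tends to zero uniformly as $(\varepsilon,\sigma)\to(0,0)$. Let $\tilde\ell$ and $\tilde\kappa$ be mollifications of $\ell$ and $\kappa$ in $\xi$ at scale $\varepsilon^{1/4}$. They differ from $\ell$ and $\kappa$ by $o(1)$, and their derivatives are $O(\varepsilon^{-1/4})$. Along a solution define

$$a=\xi+\tilde\ell_\xi(v-V^\sigma_\xi),\qquad w=v-V_a^\sigma,\qquad r=\frac{\psi_\sigma(a)-h-\varepsilon\dot h}{\varepsilon}.$$

**Lemma 3.** Fix $M$. Suppose that $\|w\|_1\le M\varepsilon$ initially. Suppose also that, on some time interval, $|r|,|q|\le M$ and $\xi$ stays in a fixed compact subset of the interior of $I$. For small $\varepsilon$ and $\sigma$, on that interval,

$$\|w\|_1+|\xi-a|=O(\varepsilon),\qquad \dot\xi=O(1),$$

and

$$\dot a=\kappa(a)r+o(1),\qquad \varepsilon\dot r=\psi_\sigma'(a)\dot a-(q+\gamma a)+O(\varepsilon). \tag{4}$$

*Proof.* Assume provisionally that $\|w\|_1\le M'\varepsilon$. Then $\xi-a=\Xi(v)-\Xi(V_a^\sigma)=O(\varepsilon)$, and Lemmas 1 and 2 give

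$$\varepsilon\dot v=L_aw+\varepsilon r+o(\varepsilon)\quad\text{in }X.$$

Hence $\dot v$, $\dot\xi$ and $\ddot h$ are $O(1)$.

We have $w=(v-V^\sigma_\xi)-(a-\xi)\partial_\xi V_\xi+o(\varepsilon)$, so the definition of $a$ gives $\ell_a(w)=o(\varepsilon)$. Differentiating that definition and using $\ell(\partial_\xi V)=1$ gives

$$\dot a=\ell_a(\dot v)+o(1)=\kappa(a) r+o(1).$$

The second equation in (4) follows by differentiating $r$.

To close the estimate, put $\tilde L=L-(1+\lambda)\,\partial_\xi V\otimes\ell$. This operator equals $L$ on $\ker\ell$ and satisfies $\ell\tilde L=-\ell$, so it is stable. Moreover,

$$\varepsilon\dot w=\tilde L_aw+\varepsilon r\,(1-\kappa\,\partial_\xi V)+o(\varepsilon).$$

By compactness of $I$, there is $t_0$ with $\|e^{t_0\tilde L_\xi}\|\le\frac12$ for all $\xi$. During a slow time $\varepsilon t_0$ the variable $a$ changes by $O(\varepsilon)$, so $\tilde L_a$ can be frozen at a cost $o(\varepsilon)$. Iterating the variation of constants formula gives $\|w\|_X\le C_1M\varepsilon$, with $C_1$ independent of $M'$.

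Finally,

$$\varepsilon\dot w+w=F_\sigma(v)-F_\sigma(V_a^\sigma)+\varepsilon r-\varepsilon\dot a\,\partial_\xi V^\sigma.$$

By Lemma 1(a), the right side has Lipschitz norm at most $C_2M\varepsilon$. Thus $\|w\|_1\le C_3M\varepsilon$, with $C_3$ independent of $M'$. Choosing $M'>C_3M$ completes the proof. ∎

Equations (4) take the place of the interface equation of [3]. The memory of the field and the shape of the interface enter only through the error terms.

The initial hypothesis of Lemma 3 is met near any attracting pattern $V_{\xi_0}$. To see this, put $z=v-V^\sigma_{\psi_\sigma^{-1}(h)}$. While the state is close to that pattern, Lemma 1 gives $\varepsilon\dot z=\bar Lz+O(\varepsilon)$, where $\bar L$ is close to the stable operator $L_{\xi_0}$. Variation of constants in $X$, followed by the last step of the preceding proof, gives

$$\|z(\tau)\|_1\le Ce^{-c\tau/\varepsilon}\|z(0)\|_1+C\varepsilon .$$

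After an *initial layer* of duration $O(\varepsilon|\log\varepsilon|)$ we therefore have $\|w\|_1\le C\varepsilon$ and $|r|\le C$, while $(h,q)$ has changed by $o(1)$.

## III. Folded singularities and canards

Under the hypotheses of Lemma 3, $\xi$ is uniformly Lipschitz and $h=\psi(\xi)+o(1)$. Every limit of solutions therefore solves the reduced system

$$\psi'(\xi)\dot\xi=q+\gamma\xi,\qquad \dot q=\alpha+\beta\xi-\psi(\xi), \tag{5}$$

which has the same form as on the line [3]. Let $\xi_*$ be an interior point of $I$ with $\psi'(\xi_*)=0$ and $c_*=\psi''(\xi_*)\neq0$. Set

$$\Pi=c_*[\psi(\xi_*)-\alpha-\beta\xi_*],\qquad Q(k)=k^2-\gamma k+\Pi.$$

Assume that $Q$ has real roots $k_-<k_+$ with $k_+>0$. Multiplying the vector field of (5) by $-\psi'$ makes $(\xi_*,-\gamma\xi_*)$ an equilibrium with eigenvalues $-k_\pm$. It is a *folded saddle* if $k_-<0$ and a *folded node* if $k_->0$. We treat the borderline case $k_-=0$ with the saddles.

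The strong stable manifold, belonging to $-k_+$, carries the *singular canard* $(\bar\xi,\bar q)(\tau)$. It passes from the attracting to the repelling sheet at $\tau=0$, with speed $k_+/c_*$. Fix any segment $\tau_1\le\tau\le\tau_2$, with $\tau_1<0<\tau_2$, that stays in the interior of $I$ and meets a fold only at $\tau=0$. We prolong it slightly before $\tau_1$.

**Theorem.** Assume (H1) and (H2). At a folded saddle let $j=0$. At a folded node let $j\ge0$ be any integer with

$$2j+1<k_+/k_-.$$

Then the state $(V_{\bar\xi(\tau_1)},\psi(\bar\xi(\tau_1)),\bar q(\tau_1))$ has a neighbourhood $\mathcal O$ in $C^1_b\times\mathbb R^2$ with the following property.

Take any path in $\mathcal O$ whose ends project to opposite sides of the singular canard in the $(h,q)$ plane. There is $\varepsilon_0>0$ such that, for all $0<\varepsilon\le\varepsilon_0$ and $0\le\sigma\le\varepsilon_0$, the path contains the initial state of a solution of (2) satisfying (a) and (b), for a suitable origin of time.

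(a) From the end of the initial layer until $\tau=\tau_2$,

$$\|v-V^\sigma_\xi\|_1+|h-\psi_\sigma(\xi)|=O(\varepsilon),\qquad (\xi,q)=(\bar\xi,\bar q)+o(1).$$

(b) At a folded node the solution makes $j$ small oscillations. Precisely, every sequence $(\varepsilon,\sigma)\to(0,0)$ has a subsequence along which

$$s\mapsto\varepsilon^{-1/2}\big[\xi(\varepsilon^{1/2}s)-\xi(0)\big]-k_-s/c_*$$

converges locally uniformly to a function with exactly $j$ local maxima and $j$ local minima.

For the proof we use the variables

$$b=\psi_\sigma'(a),\qquad k=c_*\tilde\kappa(a)r,\qquad Y=c_*(q+\gamma a),\qquad \theta=Y/b,\qquad d=k-\theta .$$

Up to the factor $c_*$, the variable $k$ approximates the speed $\dot a$, and $\theta$ is the speed predicted by (5). Lemma 3 gives

$$\begin{aligned}
c_*\dot a&=k+o(1),\\
\varepsilon\dot k&=\tilde\kappa(a)\,[\,b\,(k+o(1))-Y\,]+o(\varepsilon^{1/2}),\\
\dot Y&=\gamma k+c_*[\alpha+\beta a-\psi(a)]+o(1).
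\end{aligned}\tag{6}$$

For $|a-\xi_*|\le\delta$, divide $b$, $Y$ and $\tau$ by $(\varepsilon/\kappa(\xi_*))^{1/2}$. We keep the names $b$ and $Y$, and denote derivatives in the new time $s$ by primes. Then

$$b'=k+E_1,\qquad k'=bk-Y+E_2(1+|b|+|Y|),\qquad Y'=\gamma k-\Pi+E_3, \tag{7}$$

with $|E_i|\le\Delta$. For fixed $M$, the bound $\Delta$ is as small as we please when $\delta,\varepsilon,\sigma$ are small. We never differentiate the errors $E_i$.

Let $k_\circ=k_+/2$ at a saddle and $k_\circ=k_-$ at a node, and put $\eta=(k_+-k_\circ)/4$. Define two blocks,

$$\mathcal B^-=\{b\le-R,\ \ \theta_0\le\theta\le k_++\eta,\ \ |d|\le\rho(\theta-k_-)\},$$

$$\mathcal B^+=\{b\ge R,\ \ |\theta-k_+|\le\eta,\ \ |d|\le\rho\}.$$

At a saddle, $\theta_0=k_+-\eta$. At a node, $\theta_0$ is slightly larger than $k_-$. We choose first $\rho$ small, then $R$ large, then $\theta_0$, and then $\Delta$ small.

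In both blocks $b'$ has a positive lower bound, and (7) gives

$$\theta'=\frac{-Q(\theta)+(\gamma-\theta)d+O(\Delta)}{b},\qquad d'=b\,[d+O(\Delta)]-\theta'. \tag{8}$$

On the $\theta$-faces, $|Q(\theta)|\ge\eta(\theta-k_-)$, and this term determines the sign of $\theta'$. Throughout the blocks, $\theta'=O((\theta-k_-+\Delta)/|b|)$. Hence $bd$ dominates on the $d$-faces once $R^2\rho$ is large. We obtain:

- In $\mathcal B^-$, the $d$-faces are strict entrances and the $\theta$-faces are strict exits.
- In $\mathcal B^+$, the $\theta$-faces are strict entrances and the $d$-faces are strict exits.

Between the blocks we use the *inner equation*, obtained by setting $E_i=0$. It implies

$$k''=bk'+Q(k),\qquad b'=k. \tag{9}$$

Let $\mathcal R=\mathcal B^-\cap\{b=-R\}$. Its edges $\theta=\theta_0$ and $\theta=k_++\eta$ are its *lower* and *upper sides*. A zero of $k-k_\circ$ is a *crossing*. The inner equation has the following four properties.

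**(P1)** Solutions exist as long as $k$ is bounded. If $k$ has a finite limit $k_\infty$, then $k'/s\to Q(k_\infty)$, so $k_\infty$ is a root of $Q$. If $k\to k_+$, then $b\to\infty$, $\theta\to k_+$ and $d\to0$.

**(P2)** A critical point of a nonconstant $k$ is a strict maximum if $k_-<k<k_+$, and a strict minimum if $k<k_-$ or $k>k_+$. None occurs at $k=k_\pm$, by uniqueness in (9). The open set $\{k>k_+,\ k'>0\}$ is therefore forward invariant. We say that an orbit entering it *escapes*.

**(P3)** An orbit leaving $\mathcal B^+$ through $d=\rho$ escapes without a further crossing. An orbit leaving through $d=-\rho$ makes a further crossing. Indeed, $|k'|\ge R\rho$ at the exit. Since $R^2\rho$ is large, (9) makes $|k'|$ increase as long as $k_\circ\le k\le k_++2\eta$.

**(P4)** An orbit starting in $\mathcal R$ with $\theta=k_+\pm\eta$ reaches a point where $|k-k_+|$ is increasing, without meeting $k_+$ or $k_\circ$ beforehand.

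To prove (P4), put $P=k'/(k-k_+)$. Then

$$P'=-P(P-b)+k-k_-,\qquad (P-b)'=-P(P-b)-k_-.$$

Initially $|P|\le CR\rho$ and $P-b\ge R/2$. While $P\le0\le P-b$, we have $|k-k_+|\le2\eta$, and hence $P'\ge2\eta$ and $(P-b)'\ge-|k_-|$. For small $\rho$, therefore, $P$ becomes positive before $P-b$ can vanish.

Now split $\mathcal R$ according to the forward orbits of the inner equation:

- $\mathcal R_-$ contains the points whose orbits make at least $2j+1$ crossings;
- $\mathcal R_0$ contains those whose orbits make exactly $2j$ crossings and satisfy $k\to k_+$;
- $\mathcal R_+$ contains the rest.

**Proposition 4.** The sets $\mathcal R_\pm$ are open in $\mathcal R$. The lower side lies in $\mathcal R_-$ and the upper side in $\mathcal R_+$.

The assertion about the upper side follows from (P4), since these orbits escape without crossing. We prove the other assertions for each type of singularity.

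### A. Folded-saddle canards

Here $j=0$ and $k_-<k_\circ<k_+$. By (P2), a first crossing is transversal, so $\mathcal R_-$ is open.

Consider an orbit that neither crosses nor escapes. Its $k$ is bounded and, by (P2), eventually monotone. By (P1) it tends to $k_+$. Thus $\mathcal R_+$ consists of the orbits that escape without crossing, which is an open condition.

On the lower side, (P4) leads to a point with $k_\circ<k<k_+$ and $k'<0$. By (P2) and (P1), $k$ then decreases through $k_\circ$. This proves Proposition 4 for saddles.

### B. Folded-node canards

Choose the origin of $s$ so that $\Pi s=\gamma b-Y$. Put $m=k-k_-$ and $g=b-k_-s$. Then

$$g'=m,\qquad m'=bm-k_+g,\qquad m''-bm'+(k_+-k)m=0. \tag{10}$$

The weak canard is the solution $g=m=0$, and it does not meet $\mathcal R$. All crossings are therefore simple, and $\mathcal R_-$ is open.

*The lower side.* As $\theta_0\downarrow k_-$, orbits from the lower side approach the weak canard on $|s|\le R/k_-$. The last equation in (10), regarded as linear in $m$, tends to

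$$m''-k_-s\,m'+(k_+-k_-)m=0.$$

With $x=k_-^{1/2}s$ and $m=e^{x^2/4}\phi$, this becomes

$$-\phi_{xx}+\tfrac14x^2\phi=\big(k_+/k_--\tfrac12\big)\phi.$$

As $R\to\infty$, the $(2j+1)$th Dirichlet eigenvalue of the operator on the left tends to $2j+\frac12$, which is less than $k_+/k_--\frac12$. For large $R$, Sturm comparison gives at least $2j+1$ interior zeros for every nontrivial solution. These zeros are simple, and the normalized initial data form a compact set, so they persist for $\theta_0$ near $k_-$. Hence the lower side lies in $\mathcal R_-$.

*An orbit with finitely many crossings either escapes or satisfies $k\to k_+$.* Suppose that it does not escape. Then $k$ is bounded above, and by (P2) it is eventually monotone.

If $k\to-\infty$, then $b\to-\infty$. This is clear on an infinite time interval, and on a finite one a bounded $b$ would make the equations for $(k,Y)$ linear with bounded coefficients. It follows that $g\to-\infty$, and (10) gives $m'>0$, a contradiction.

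By (P1), $k$ thus tends to $k_-$ or $k_+$. In the first case $b\to\infty$, and (10) makes $|m|$ positive, decreasing and concave on a half-line. This is impossible.

*Late crossings.* For $k_-s>k_++1$, the wedge $\{m>\max(g,0)\}$ is forward invariant. Indeed, $m'>0$ on $\{m=0,\ g<0\}$, and on $\{m=g>0\}$,

$$(m-g)'=m\,(k_-s+m-k_+-1)>0.$$

Every upward crossing at such a time enters the wedge, so it is the last crossing. An orbit in the wedge cannot have $k\to k_+$, since then $g\to\infty$ while $m$ stays bounded.

*Openness of $\mathcal R_+$.* Escape after at most $2j$ crossings is an open condition. Any other orbit from $\mathcal R_+$ has $k\to k_+$ and an even number $N\le2j-2$ of crossings. Nearby orbits make exactly $N$ crossings up to an arbitrarily late time, at which $m>0$. By the preceding paragraph they make at most two more, and if they make any, they do not have $k\to k_+$. They therefore belong to $\mathcal R_+$. This proves Proposition 4 for nodes.

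### C. Passage through the fold

We use Ważewski's principle in the following form. Suppose that a continuous one-parameter family of trajectories must leave a region, and can do so only transversally, through two disjoint lateral faces or a terminal face. Suppose that the extreme trajectories leave through opposite lateral faces. Then a subfamily reaches the terminal face and traces on it a path joining the lateral faces. This holds because the exit point depends continuously on the parameter.

We also use a property of (5).

**(U)** The singular canard is the only reduced orbit that approaches the folded singularity, on either sheet, with $\theta$ in a compact subset of $(\max(k_-,0),\infty)$.

Indeed, in desingularized time such an orbit converges at an exponential rate greater than $\max(k_-,0)$. It therefore lies on the strong stable manifold.

*Step 1: the inner passage.* By Proposition 4, $\mathcal R_0$ is compact. By (P1), each of its orbits enters the interior of $\mathcal B^+$ after its last crossing, and by (P3) it cannot leave again. Compactness gives a time $T$ and a compact neighbourhood $\mathcal N$ of $\mathcal R_0$ in $\mathcal R$, disjoint from both sides, with the following property. Every orbit from $\mathcal N$ makes exactly $2j$ crossings within time $T$, and then lies in the interior of $\mathcal B^+$.

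An orbit that remains in $\mathcal B^+$ has $k\to k_+$, by (P1) and (P2). So by (P3), orbits from $\mathcal N\cap\mathcal R_\pm$ leave $\mathcal B^+$ through $d=\pm\rho$. On the compact sets $\partial\mathcal N\cap\mathcal R_\pm$, the exit times are bounded. By Gronwall's inequality and transversality, the statements about time $T$ and about $\partial\mathcal N$ remain true for (7) when $\Delta$ is small.

Every path in $\mathcal R$ from the lower to the upper side contains a subpath in $\mathcal N$ joining $\partial\mathcal N\cap\mathcal R_-$ to $\partial\mathcal N\cap\mathcal R_+$. To find it, start at the last point of the path in $\mathcal R_-\setminus\operatorname{int}\mathcal N$, and stop at its next point in $\mathcal R_+\setminus\operatorname{int}\mathcal N$.

*Step 2: the constants.* Choose $M$ to exceed, with a margin, the bounds needed in Lemma 3 on these inner orbits, in the blocks, along the singular canard and after the initial layer. These bounds do not depend on $\Delta$ or $\delta$. Next fix $\Delta$. Then fix $\delta$ so small that (7) holds and the singular canard has $|\theta-k_+|<\eta/2$ in its passage through $|\xi-\xi_*|\le\delta$.

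Finally, choose $\mathcal O$ so small that the reduced orbits issuing from it stay close to the singular canard until $|\xi-\xi_*|=\delta$, and arrive there with $|\theta-k_+|<\eta/2$.

*Step 3: the attracting sheet.* Where $b$, in the original scaling, is bounded away from zero, (6) gives

$$\varepsilon\dot d=\tilde\kappa(a)\,b\,d+o(1). \tag{11}$$

After the initial layer, $|d|$ therefore decreases to $o(1)$. Lemma 3 continues to apply, and all solutions from the given path enter $\mathcal B^-$ transversally at $|a-\xi_*|=\delta$.

By (U), the reduced orbits from the two ends of the path leave the strip $\theta_0\le\theta\le k_++\eta$ before reaching the fold. They leave through opposite sides, because they cannot cross the singular canard. These exits are transversal and occur at a positive distance from the fold. For small $\varepsilon$ and $\sigma$, the corresponding solutions of (2) leave $\mathcal B^-$ through the same faces.

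Ważewski's principle gives a subfamily that reaches $\mathcal R$ and joins its two sides. We take the time of arrival as $\tau=0$.

*Step 4: the repelling sheet.* By Step 1, a smaller subfamily enters $\mathcal B^+$, and its extreme members leave through opposite $d$-faces. Ważewski's principle gives a further subfamily that stays in $\mathcal B^+$ until $|a-\xi_*|=\delta$, where it spans $-\rho\le d\le\rho$.

Continue these solutions in the region $|d|\le\rho$, $\tau\le\tau_2$. Any limit of them solves (5) and has $\theta$ in the strips of the two blocks near the fold. By (U), that limit is the singular canard. As long as the solutions remain in the region, they are therefore $o(1)$-close to the singular canard, and the unscaled $b$ has a positive lower bound. By (11), the faces $d=\pm\rho$ are strict exits.

A last application of Ważewski's principle gives a solution that remains until $\tau_2$. Lemma 3 holds along it, which proves (a).

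On bounded intervals of the rescaled time, the errors in (7) tend to zero. A subsequence therefore converges to an orbit of the inner equation that comes from $\mathcal B^-$, passes through $\mathcal N$ and ends in $\mathcal B^+$. At a node, $k-k_-$ has exactly $2j$ simple zeros on this orbit. Since $\xi-a=O(\varepsilon)$ and $c_*\dot a=k+o(1)$, this proves (b). ∎

### D. Bumps on the line

The following criterion verifies the hypotheses in both of our examples.

*If $D\Xi(V_\xi)$ is a left eigenvector of $L_\xi$, and $L_\xi$ is stable on its kernel, then (H1) and (H2) hold with $\ell=D\Xi$.*

Indeed, $\ell(1)>0$. If $B_\xi(z,h)=0$, applying $\ell$ gives $h=0$, and stability then gives $z=0$. Since $K_0$ is compact, $B_\xi$ is Fredholm of index zero, and so it is invertible. The normalization of $\ell$ follows by differentiating $\Xi(V_\xi)=\xi$.

Take even functions on $\mathbb R$ and the kernel simulated in [3],

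$$W(x,y)=\tfrac12e^{-|x-y|}(1+0.3\cos y),$$

whose stationary branches were studied in [17]. Put $U=\int_{-\xi}^\xi W(\cdot,y)\,dy$ and $\psi=U(\xi)$, so that $0<\psi<0.65$. Outside $[-\xi,\xi]$ we have $U=\psi e^{\xi-|x|}$. Inside, $U-U''\ge0.7>\psi$, so $U>\psi$ by the maximum principle. Thus $V_\xi=U-\psi$ is a regular stationary profile for every $\xi>0$.

On even functions, $K_0z$ depends only on $z(\xi)$. The criterion therefore holds on the whole branch, with $\ell(z)=z(\xi)/\psi$. Integration gives

$$\psi=\tfrac12+A\cos(\xi-\pi/4)+O(e^{-2\xi}),\qquad A=\frac{0.3}{2\sqrt2},$$

and the same error bound holds for the derivatives. At folds with large $\xi$, the parameters used in [3] give the following.

- For $\alpha=\frac12$ and $\beta=\gamma=0$, we have $\Pi\to-A^2$, so the folds carry folded-saddle canards.
- For $\alpha=1$ and $\beta=0$, the maxima of $\psi$ have $\Pi\to A(\frac12-A)\approx0.0418$. The ratio $k_+/k_-$ is about $21.9$ for $\gamma=1$ and $9.6$ for $\gamma=0.7$. The theorem gives at least eleven and five folded-node canards, respectively.

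## IV. Neural fields on the sphere

Let $\Omega=\mathbb S^2$, let $G$ be the octahedral group, and take

$$W(x,y)=\omega(|x-y|)-\omega_I.$$

Here $\omega$ is any smooth function on $[0,\infty)$ that has $\omega'<0$ on some interval $(0,r_0)$, with $r_0\le\frac13$, and vanishes beyond $r_0$. The constant $\omega_I>0$ represents global inhibition.

Place caps of angular radius $\vartheta<\pi/8$ at the six vertices of the octahedron. The regions they excite are disjoint, and $\xi=6\pi(1-\cos\vartheta)$. As for planar spots [18], introduce the Fourier coefficients along a rim,

$$\omega_l(\vartheta)=\int_0^{2\pi}\omega\big(2\sin\vartheta\,\sin(\varphi/2)\big)\cos l\varphi\,d\varphi .$$

Integration by parts and the inequality $|\sin l\varphi|<l\sin\varphi$ on $(0,\pi)$ give

$$|\omega_l|<\omega_1\qquad(l\ge2). \tag{12}$$

Consider the excitation due to one cap at a point $x$ of azimuth zero. By rotational invariance and the divergence theorem, its derivative with respect to the polar angle of $x$ is

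$$-\sin\vartheta\int_0^{2\pi}\omega(|x-y(\varphi)|)\cos\varphi\,d\varphi\le0,$$

where $y(\varphi)$ runs over the rim. On the rim this equals $-\omega_1\sin\vartheta<0$. The six caps therefore form a regular stationary pattern. The derivative of the excitation at a rim point with respect to the cap radius is $\omega_0\sin\vartheta$. Hence

$$\psi'(\xi)=\frac{\omega_0-\omega_1}{6\pi}-2\omega_I. \tag{13}$$

The difference $\omega_0-\omega_1$ is the integral of $\omega(2\sin\vartheta\sin(\varphi/2))$ against the weight $1-\cos\varphi\ge0$. It is positive and has negative derivative in $\vartheta$. Thus $\psi''<0$, and for any chosen $\vartheta_*\in(0,\pi/8)$ the value $\omega_I=(\omega_0-\omega_1)(\vartheta_*)/(12\pi)$ places a nondegenerate fold at $\vartheta_*$.

On each rim $d\nu_0=d\varphi/\omega_1$. The restriction of $K_0$ to the rims is diagonal in Fourier modes, and invariant functions contain only modes divisible by four. The mean over the rims, which is proportional to $D\Xi$, is thus a left eigenvector. On its kernel the spectrum of $L_\xi$ is contained in

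$$\{-1\}\cup\{\omega_l/\omega_1-1:\ l=4,8,12,\dots\},$$

which is negative by (12). The criterion of Sec. III D applies along the entire branch.

**Corollary.** For these kernels, with the Heaviside firing rate or any sufficiently steep sigmoid, system (2) has octahedral spatio-temporal canards for all small $\varepsilon$ in each of the following cases.

- If $\alpha+\beta\xi_*<\psi(\xi_*)$, they are of folded-saddle type.
- If $\gamma>0$ and $0<\alpha+\beta\xi_*-\psi(\xi_*)<\gamma^2/(4|c_*|)$, they are of folded-node type. Any prescribed number of small oscillations occurs when $\alpha+\beta\xi_*$ is close enough to $\psi(\xi_*)$.

The last statement holds because $k_+/k_-\to\infty$ as $\Pi\downarrow0$.

Circular interfaces are not essential. The kernel enters Lemmas 1 and 2 linearly, so the same proofs apply to $W+\sigma'W_1$ as $(\varepsilon,\sigma,\sigma')\to0$, for any invariant kernel $W_1$ in our class. This includes weak long-range interactions that deform the six spots.

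## V. Conclusions and perspectives

The classification proposed in [3] is valid for Heaviside neural fields in every dimension, and it is uniform in the steep-sigmoid limit. The proof needs two properties of the field: convergence of the stationary branch with two derivatives, and continuity of the linearization in a Hölder norm. It uses no smooth invariant manifold of the field equation.

Several questions remain. The theorem gives a lower bound on the number of canards, but neither uniqueness nor exponentially small bounds on the widths of the canard transitions. When $G$ is nontrivial, it makes no claim about perturbations that break the symmetry. It does not cover the shallow sigmoid used in the spherical simulations of [3]. Finally, constructing periodic mixed-mode solutions would require control of the fast jumps between sheets, during which interfaces may merge or disappear.

## References

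1. H. R. Wilson and J. D. Cowan, Biophys. J. **12**, 1 (1972).
2. S. Amari, Biol. Cybern. **27**, 77 (1977).
3. D. Avitabile, M. Desroches and E. Knobloch, Phys. Rev. E **95**, 042205 (2017); arXiv:1702.00079.
4. S. Coombes, H. Schmidt and I. Bojak, J. Math. Neurosci. **2**, 9 (2012).
5. É. Benoît, Publ. Math. IHÉS **72**, 63 (1990).
6. P. Szmolyan and M. Wechselberger, J. Differential Equations **177**, 419 (2001).
7. M. Wechselberger, SIAM J. Appl. Dyn. Syst. **4**, 101 (2005).
8. D. Avitabile, M. Desroches, R. Veltz and M. Wechselberger, SIAM J. Math. Anal. **52**, 5703 (2020); arXiv:1912.06205.
9. D. Doorakkers, D. Avitabile and J. B. van den Berg, arXiv:2510.02893.
10. M. Krupa and J. D. Touboul, arXiv:1407.7703.
11. A. Oleynik, A. Ponosov, V. Kostrykin and A. V. Sobolev, arXiv:1511.06364.
12. T. Ważewski, Ann. Soc. Polon. Math. **20**, 279 (1947).
13. S. P. Hastings and W. C. Troy, J. Differential Equations **71**, 123 (1988).
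14. A. V. Pokrovskii, A. A. Pokrovskiy and A. Zhezherun, arXiv:0805.0368.
15. K. U. Kristiansen, arXiv:2003.06817.
16. E. Hanzawa, Tôhoku Math. J. **33**, 297 (1981).
17. D. Avitabile and H. Schmidt, Physica D **294**, 24 (2015).
18. M. R. Owen, C. R. Laing and S. Coombes, New J. Phys. **9**, 378 (2007).
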